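\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\it Remark}}

\DeclareMathOperator{\Alg}{\mathbf{Alg}}
\DeclareMathOperator{\Lat}{\mathbf{Lat}}
\DeclareMathOperator{\paa}{\mathsf{par}}
\newcommand*{\koo}{\mathsf{root}}
\newcommand*{\dzin}[2]{\mathsf{Chi}^{\langle#1\rangle}(#2)}
\newcommand*{\lambdab}{{\boldsymbol\lambda}}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\hphi}{\hat\varphi}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\pth}{\mathscr P}
\newcommand*{\multio}{\mathscr M(\lambdab)}
\newcommand*{\bsb}{\mathbf B}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand{\Le}{\leqslant}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\title[Weighted shifts on directed trees and reflexivity]
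{Weighted shifts on directed trees. An elementary proof of reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Budzy\'nski, Dymek,
P{\l}aneta and Ptak that a bounded weighted shift with positive weights on a
rooted leafless directed tree is reflexive if the radii attached to its paths
are positive. Their description of the weakly closed algebra generated by the
shift is recovered along the way. We also show that the condition on the radii
can be dropped as soon as one vertex of the tree has two children.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the reflexivity of weighted shifts on directed trees, a class
of operators introduced in \cite{jjs}. Budzy\'nski, Dymek, P{\l}aneta and Ptak
proved that a bounded weighted shift $\slam$ with positive weights on a rooted
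leafless tree is reflexive provided that, along every path, the products of the
weights decay at most exponentially (see \cite[Theorem 10]{bdpp}). Their proof
has three stages. The weakly closed algebra generated by $\slam$ is first
identified with the algebra of multiplication operators of \cite{bdp}, by
integrating rotated multipliers against Fej\'er kernels. Then $\Alg\Lat\slam$
is described through rank one operators in a preannihilator. Finally, Shields'
reflexivity theorem for classical weighted shifts (see
\cite[Proposition 37]{shi}) is applied on each path, and the resulting symbols
are matched.

We prove the same theorem in two short steps. An operator $A\in\Alg\Lat\slam$
acts on each basis vector as a power series in $\slam$, and an explicit linear
functional shows that the series at any vertex equals the series at the root
(see Theorem \ref{ref}). The Ces\`aro means of this series are averages of block
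diagonal compressions of $A$, so they are bounded by $\|A\|$ and converge to $A$
(see Lemma \ref{approx}). Beyond the rudiments of Hilbert space, the only tool
is the uniqueness of the coefficients of a power series. Multiplier algebras,
operator-valued integrals and preannihilators are not needed, and Shields'
theorem is obtained as a special case instead of being quoted. Two supplements
follow from the same lemma. One is the approximation theorem
\cite[Theorem 7]{bdpp} (see Theorem \ref{poly}). The other says that on a tree
with a branching vertex no condition on the decay of the weights is required
(see Theorem \ref{branch}).

The ingredients have a history. The use of eigenvectors of the adjoint in proofs
of reflexivity goes back to Sarason \cite{sa} and Shields \cite{shi}. The
argument closest to our comparison of power series is that of Kribs for weighted
shifts on Fock space (see \cite[Theorem 3.1]{kr}); it is completed there by a
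commutant theorem. Approximation by Ces\`aro means appears in
\cite{shi,dp,bdpp}. Obtaining the Fej\'er coefficients by counting overlaps of
intervals is a classical device, and so is testing an operator on a sum of two
vectors, as we do in Theorem \ref{branch} (cf.\ \cite{hn} for reflexivity of
direct sums).

Further criteria for reflexivity, based on spaces of vector-valued analytic
functions, were given in \cite{cpt} and \cite{dpp}. Section 6 of \cite{dpp} also
contains a generalization of \cite[Theorem 10]{bdpp}. We have not been able to
consult its statement and proof, and we claim no priority for Theorem
\ref{branch} and Corollary \ref{one} where they overlap with it.

\section{Preliminaries}
We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The coefficient of $X^k$ in
a polynomial $p\in\C[X]$ is denoted by $\hat p(k)$, and $\bigvee$ means closed
linear span. For a bounded operator $T$ on a complex Hilbert space,
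$\Alg\Lat T$ consists of the bounded operators that preserve every closed
invariant subspace of $T$. It always contains $\mathscr W(T)$, the closure of
$\{p(T)\colon p\in\C[X]\}$ in the weak operator topology (WOT). One calls $T$
{\em reflexive} if $\Alg\Lat T=\mathscr W(T)$. The strong operator topology is
abbreviated to SOT.

Our notation for trees follows \cite{jjs,bdpp}. Let $\tcal=(V,E)$ be a directed
tree with root $\koo$. Each $v\in V^\circ:=V\setminus\{\koo\}$ has a parent
$\paa(v)$, and the depth $|v|$ of $v\in V$ is determined by
$\paa^{|v|}(v)=\koo$. For $k\in\N_0$ put
$\dzin{k}{u}=\{v\in V\colon\paa^k(v)=u\}$. The tree is {\em leafless} if all
these sets are nonempty. A {\em path} is a sequence
$\pth=\{v_n\}_{n=0}^\infty$ of vertices with $v_0=\koo$ and
$\paa(v_{n+1})=v_n$. In a leafless tree every vertex lies on a path.

Let $\{e_u\}_{u\in V}$ be the standard orthonormal basis of $\ell^2(V)$. The
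{\em weighted shift} with weights $\lambdab=\{\lambda_v\}_{v\in V^\circ}$ acts
by $(\slam f)(v)=\lambda_vf(\paa(v))$ for $v\in V^\circ$ and
$(\slam f)(\koo)=0$. Our standing assumption is the following:
\begin{align}\label{stand}\tag{$\star$}
\begin{minipage}{68ex}
the tree $\tcal$ is countably infinite, rooted and leafless, all the weights
$\lambda_v$ are positive, and $\slam$ belongs to the algebra $\bsb(\ell^2(V))$
of bounded operators.
\end{minipage}
\end{align}
For $v\in\dzin{k}{u}$ let $\lambda_{u|v}=\prod_{i=0}^{k-1}\lambda_{\paa^i(v)}$,
the empty product being $1$. Iterating the definition of $\slam$ gives
\begin{align}\label{power}
\slam^ke_u=\sum_{v\in\dzin{k}{u}}\lambda_{u|v}\,e_v,\quad u\in V,\ k\in\N_0.
\end{align}
Thus $\slam^ke_u$ is supported at depth $|u|+k$, and for fixed $u$ the vectors
$\slam^ke_u$, $k\in\N_0$, are nonzero and mutually orthogonal. The radius
attached to a path $\pth=\{v_n\}_{n=0}^\infty$ is
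\begin{align*}
r_2^\pth(\slam)=\liminf_{n\to\infty}\big(\lambda_{\koo|v_n}\big)^{1/n}.
\end{align*}

The remaining notation is used only in the two supplements. For
$\hphi\colon\N_0\to\C$ and $f\in\ell^2(V)$ define a function on $V$ by the finite
sums
\begin{align}\label{gamma}
(\varGamma_{\hphi}f)(v)=\sum_{k=0}^{|v|}\hphi(k)\,(\slam^kf)(v),\quad v\in V.
\end{align}
Since $(\slam^kf)(v)=0$ for $k>|v|$, we have $p(\slam)f=\varGamma_{\hat p}f$ for
$p\in\C[X]$. Those maps $\varGamma_{\hphi}$ which send $\ell^2(V)$ into itself
form the set $\multio$ of {\em multiplication operators} of \cite{bdp,bdpp}.

\section{Polynomial approximation}
The aim of this section is to show that a bounded operator which acts on all
basis vectors as one and the same power series in $\slam$ belongs to
$\mathscr W(\slam)$. The approximating polynomials are those of \cite{shi,bdpp},
but their norms are estimated by counting.

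\begin{lem}\label{approx}
Assume \eqref{stand}. Let $A\in\bsb(\ell^2(V))$ and $\hphi\colon\N_0\to\C$
satisfy
\begin{align}\label{series}
Ae_u=\sum_{k=0}^\infty\hphi(k)\,\slam^ke_u,\quad u\in V.
\end{align}
Put $p_n=\sum_{k=0}^{n-1}\big(1-\frac kn\big)\hphi(k)X^k$ for $n\in\N$. Then
$\|p_n(\slam)\|\Le\|A\|$ for all $n$, and $p_n(\slam)\to A$ in SOT.
\end{lem}
\begin{proof}
Fix $n\in\N$. For $j\in\Z$ let $Q_j$ be the orthogonal projection onto
$\bigvee\{e_v\colon j\Le|v|<j+n\}$. Two integers at distance $k$ lie together in
exactly $\max\{n-k,0\}$ of the intervals $[j,j+n)$. In particular,
$\sum_j\|Q_jf\|^2=n\|f\|^2$ for every $f\in\ell^2(V)$. Moreover, for finitely
supported $f$ and $g$,
\begin{align*}
\is{p_n(\slam)f}{g}=\frac1n\sum_{j\in\Z}\is{AQ_jf}{Q_jg}.
\end{align*}
It is enough to check this for $f=e_u$ and $g=e_v$. With $k=|v|-|u|$, both sides
then equal $\big(1-\frac kn\big)\hphi(k)\is{\slam^ke_u}{e_v}$ if $0\Le k<n$, and
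both vanish otherwise. The Cauchy--Schwarz inequality now gives
\begin{align*}
|\is{p_n(\slam)f}{g}|\Le\frac{\|A\|}{n}\sum_{j\in\Z}\|Q_jf\|\,\|Q_jg\|
\Le\|A\|\,\|f\|\,\|g\|,
\end{align*}
so $\|p_n(\slam)\|\Le\|A\|$. Given this bound, convergence has to be checked only
on the basis. By orthogonality,
\begin{align*}
\|Ae_u-p_n(\slam)e_u\|^2
=\sum_{k=0}^\infty\min\{k/n,1\}^2\,\|\hphi(k)\slam^ke_u\|^2,\quad u\in V.
\end{align*}
This tends to $0$ by dominated convergence, because
$\sum_k\|\hphi(k)\slam^ke_u\|^2=\|Ae_u\|^2<\infty$.
\end{proof}

Lemma \ref{approx} is all that the next section requires. We pause to deduce
\cite[Theorem 7]{bdpp} from it.

\begin{thm}\label{poly}
Assume \eqref{stand}. Then both the SOT closure and the WOT closure of
$\{p(\slam)\colon p\in\C[X]\}$ are equal to $\multio$.
\end{thm}
\begin{proof}
Let $A=\varGamma_{\hphi}\in\multio$. Each functional $f\mapsto(Af)(v)$ is
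continuous by \eqref{gamma}, so $A$ is bounded by the closed graph theorem. The
equality \eqref{series} holds pointwise on $V$. It also holds in norm, since
$Ae_u\in\ell^2(V)$ and the summands have disjoint supports. By Lemma
\ref{approx}, $A$ lies in the SOT closure, which is contained in the WOT closure.

Conversely, let $\{q_\alpha\}$ be a net of polynomials with
$q_\alpha(\slam)\to A$ in WOT. Given $k\in\N_0$, pick $v$ with $|v|=k$. Then
$\hat q_\alpha(k)=\is{q_\alpha(\slam)e_{\koo}}{e_v}/\lambda_{\koo|v}$ has a
limit, which we call $\hphi(k)$. As the sums in \eqref{gamma} are finite,
$(Af)(w)=\lim_\alpha(\varGamma_{\hat q_\alpha}f)(w)=(\varGamma_{\hphi}f)(w)$ for
all $f\in\ell^2(V)$ and $w\in V$. Hence $A\in\multio$.
\end{proof}

\section{Reflexivity}
We now turn to the main theorem. Assume \eqref{stand} and let
$A\in\Alg\Lat\slam$. The subspace $\bigvee_{k\in\N_0}\slam^kf$ contains $f$ and
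is invariant for $\slam$, so
\begin{align}\label{cyclic}
Af\in\bigvee_{k\in\N_0}\slam^kf,\quad f\in\ell^2(V).
\end{align}
For $f=e_u$ the spanning vectors are nonzero and orthogonal. Hence for every
$u\in V$ there is a unique $\hphi_u\colon\N_0\to\C$ such that
\begin{align}\label{local}
Ae_u=\sum_{k=0}^\infty\hphi_u(k)\,\slam^ke_u,
\end{align}
with convergence in norm. If $\hphi_u$ does not depend on $u$, then
$A\in\mathscr W(\slam)$ by Lemma \ref{approx}. This independence is therefore all
that has to be verified in order to obtain \cite[Theorem 10]{bdpp}, which reads
as follows.

\begin{thm}\label{ref}
Let $\slam$ be a bounded weighted shift with positive weights on a countably
infinite, rooted and leafless directed tree. If $r_2^\pth(\slam)>0$ for all paths
$\pth$, then $\slam$ is reflexive.
\end{thm}
\begin{proof}
Let $A\in\Alg\Lat\slam$ and $u\in V$. Choose a path $\pth=\{v_n\}_{n=0}^\infty$
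through $u$, and let $z\in\C$ satisfy $0<|z|<r_2^\pth(\slam)$. By the root test
the sequence $\{z^n/\lambda_{\koo|v_n}\}_{n=0}^\infty$ is square summable, so
\begin{align*}
L(f)=\sum_{n=0}^\infty\frac{z^n}{\lambda_{\koo|v_n}}\,f(v_n),\quad f\in\ell^2(V),
\end{align*}
defines a bounded linear functional, with $L(e_{\koo})=1$ and $L(e_u)\neq0$.
Since $\lambda_{\koo|v_n}=\lambda_{v_n}\lambda_{\koo|v_{n-1}}$ for $n\in\N$, we
have $L(\slam f)=zL(f)$. Thus the kernel of $L$ is invariant for $\slam$, and
hence for $A$. It contains $e_u-L(e_u)e_{\koo}$, and therefore
\begin{align*}
L(Ae_u)=L(e_u)\,L(Ae_{\koo}).
\end{align*}
Insert \eqref{local} on both sides, use $L(\slam^kf)=z^kL(f)$, and divide by
$L(e_u)$. The result is
\begin{align*}
\sum_{k=0}^\infty\hphi_u(k)z^k=\sum_{k=0}^\infty\hphi_{\koo}(k)z^k,
\end{align*}
where both series converge because $L$ is continuous. This holds whenever
$0<|z|<r_2^\pth(\slam)$, so $\hphi_u=\hphi_{\koo}$. As $u$ was arbitrary, Lemma
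\ref{approx} yields $A\in\mathscr W(\slam)$.
\end{proof}

When the tree branches, the sequences $\hphi_u$ can be compared without the
functional $L$, and the radii play no role.

\begin{thm}\label{branch}
Assume \eqref{stand}. If some vertex of $\tcal$ has at least two children, then
$\slam$ is reflexive.
\end{thm}
\begin{proof}
Let $A\in\Alg\Lat\slam$. We first show that
\begin{align}\label{miss}
\text{$\hphi_u=\hphi_v$ whenever some path $\pth$ contains $u$ but not $v$.}
\end{align}
Such a path contains no descendant of $v$, so all the functions $\slam^ke_v$, and
with them $Ae_v$, vanish on $\pth$. Put $f=e_u+e_v$. By \eqref{cyclic} there are
polynomials $q_j$ with $q_j(\slam)f\to Af$. Let $k\in\N_0$ and let $w$ be the
vertex of $\pth$ at depth $|u|+k$. By \eqref{power} and \eqref{local},
\begin{align*}
\hat q_j(k)\,\lambda_{u|w}=\big(q_j(\slam)f\big)(w)\longrightarrow
(Af)(w)=\hphi_u(k)\,\lambda_{u|w}\quad\text{as }j\to\infty.
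\end{align*}
Thus $\hat q_j(k)\to\hphi_u(k)$ for every $k$. Passing to the limit in the finite
sums \eqref{gamma}, we obtain $Af=\varGamma_{\hphi_u}f$ on the whole of $V$. On
the other hand, $Af=\varGamma_{\hphi_u}e_u+\varGamma_{\hphi_v}e_v$ by
\eqref{local}. Hence $\varGamma_{\hphi_u}e_v=\varGamma_{\hphi_v}e_v$, and
evaluation at a vertex of $\dzin{k}{v}$ gives $\hphi_u(k)=\hphi_v(k)$. This
proves \eqref{miss}.

Now let $x\neq y$ have the same parent. No path contains both of them. Applying
\eqref{miss} to a path through $x$ gives $\hphi_x=\hphi_y$. A path through an
arbitrary vertex $u$ omits $x$ or $y$, so \eqref{miss} gives
$\hphi_u=\hphi_x=\hphi_y$. By Lemma \ref{approx}, $A\in\mathscr W(\slam)$.
\end{proof}

A rooted leafless tree in which no vertex has two children has exactly one path.
Theorems \ref{ref} and \ref{branch} therefore combine as follows.

\begin{cor}\label{one}
Assume \eqref{stand}. If $r_2^\pth(\slam)>0$ for at least one path $\pth$, then
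$\slam$ is reflexive.
\end{cor}

\begin{rem}
Without branching, some condition on the weights is necessary. Take $V=\N_0$,
$\paa(n)=n-1$ and $\lambda_n=2^{-n}$. By a theorem of Donoghue \cite{don}, the
nonzero closed invariant subspaces of $\slam$ are exactly the spaces
$\bigvee_{k\geqslant n}e_k$, $n\in\N_0$. The orthogonal projection onto $\C e_0$
preserves all of them but does not commute with $\slam$, so $\slam$ is not
reflexive. If a second copy of the branch $1\to2\to\cdots$, with the same
weights, is attached to the root, then both paths have radius $0$, and yet the
new shift is reflexive by Theorem \ref{branch}.
\end{rem}

\end{document}
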